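\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb, geometry}

\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ss}{\mathcal S^{\mathrm{sym}}}
\newcommand{\F}{\mathcal F}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[Escaping particles of Hua-Pickrell diffusions]
{Escaping particles, duality, and a Bougerol identity for $\beta$-Hua-Pickrell diffusions}
\author{Claude}
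\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the Hua-Pickrell diffusions
$$dX_{j,t}=\sqrt{2(1+X_{j,t}^2)}\,dB_{j,t}+\beta\Big[b-aX_{j,t}
+\sum_{l\neq j}\frac{1+X_{j,t}X_{l,t}}{X_{j,t}-X_{l,t}}\Big]dt\qquad(j=1,\dots,N)$$
for all $\beta\ge1$, all $a,b\in\R$ and all initial conditions. There are $N+1$ phases.
In the $m$-th phase, exactly $m$ particles escape to infinity at explicit exponential rates,
and the others decouple from them in total variation and form a recurrent Hua-Pickrell
diffusion with parameter $a+m$. The Poisson boundary consists of the $2^m$ possible
sign patterns of the escaping particles.

We also prove a duality of Siegmund type for each ordered particle at each finite time.
It comes from an intertwining relation for Dunkl operators and needs no matrix model.
As a consequence we obtain a Bougerol identity for every $\beta\geq 1$: for a start at $(c,\dots,c)$,
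the number of positive particles among the $n\le m$ fastest ones is distributed like the number of
points below $c$ in a Hua-Pickrell ensemble of size $n$. A corresponding formula holds for
every initial condition. For special parameters this yields the counting distributions of the circular
$\beta$-ensembles and, in the limit, of $\mathrm{Sine}_\beta$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{As1, As2}, Assiotis constructed diffusions of Hermitian matrices which preserve the
Hua-Pickrell measures. Their eigenvalues form the case $\beta=2$ of the particle systems
\begin{equation}\label{sde}
dX_{j,t}=\sqrt{2(1+X_{j,t}^2)}\,dB_{j,t}+\beta\Big[b-aX_{j,t}
+\sum_{l\colon l\neq j}\frac{1+X_{j,t}X_{l,t}}{X_{j,t}-X_{l,t}}\Big]dt\qquad(j=1,\dots,N)
\end{equation}
on the Weyl chamber $C_N^A:=\{x\in\R^N: x_1\le\dots\le x_N\}$. Auer and Voit \cite{AV}
studied these systems for all $\beta\ge1$ and $a,b\in\R$. By Theorem 1.1 of \cite{AV}, equation
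\eqref{sde} has a unique strong solution from each $x\in C_N^A$, and this solution stays in the
interior of $C_N^A$ for $t>0$. We denote the process by $\HP(N,a,b)$ and its law by $\PP_x$.
By Proposition 3.2 of \cite{AV}, for $a>-1/\beta$ it has the invariant probability measure
\begin{equation}\label{rho}
d\rho_{N,a,b}(x)=\mathrm{const}\cdot\prod_{j=1}^N(1+x_j^2)^{\frac\beta2(1-N-a)-1}
e^{\beta b\arctan x_j}\prod_{j<l}|x_j-x_l|^\beta\,dx .
\end{equation}

For $a\le-1/\beta$ this density is not integrable. This range contains the scaling $a\sim-N$, for which
\cite{AV} finds a connection with the free multiplicative Brownian motion. The convergence
theorems for $t\to\infty$ in \cite{As1, AM} do not apply here. In the frozen case $\beta=\infty$,
Corollary 2.12 of \cite{AV} treats the symmetric solutions for $-1/2<a\le0$ and $b=0$.
In this paper we describe the long-time behavior for all parameters, and we compute how many particles
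leave in each direction.

Throughout, we put
\begin{equation}\label{speeds}
v_r:=-1-\beta(a+r-1)\quad(r\ge1),\qquad m:=\#\{r\le N:\ v_r>0\}.
\end{equation}
For $x\in C_N^A$ let $x^{[1]},\dots,x^{[N]}$ be the coordinates in order of decreasing modulus. In case
of a tie the larger coordinate comes first, and $\sgn0:=1$. Let $\QQ_x$ be the law of the increasing
rearrangement of the $m$ particles
\begin{equation}\label{free}
\sgn(x^{[r]})\,\sinh\big(\arsinh|x^{[r]}|+\sqrt2\,W_{r,t}+v_rt\big)\qquad(r=1,\dots,m)
\end{equation}
together with a process $\HP(N-m,a+m,b)$ which starts in the remaining coordinates of $x$. Here this
process and the Brownian motions $W_r$ are independent. By $\|\cdot\|$ we denote the total variation
distance, in particular for laws of paths on the whole time axis $[0,\infty[$.

\begin{theorem}\label{thm-phases}
Let $N\ge1$, $\beta\ge1$, $a,b\in\R$ and $x\in C_N^A$. Then the following holds under $\PP_x$.
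\begin{enumerate}
\item[\rm{(1)}] $\|\PP_{X_n}-\QQ_{X_n}\|\to0$ almost surely for $n\to\infty$, $n\in\mathbb N$.
\item[\rm{(2)}] Almost surely, $t^{-1}\log(1+|X_t^{[r]}|)\to\max(v_r,0)$ for all $r\le N$, and the
signs $\varepsilon_r:=\lim_{t\to\infty}\sgn X_t^{[r]}$ exist for $r\le m$.
\item[\rm{(3)}] Assume that $v_r\ne0$ for all $r\le N$. Then $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$,
the vector $\big((\log|X^{[r]}_t|-v_rt)/\sqrt{2t}\,\big)_{r\le m}$ and the configuration of the other $N-m$
particles converge jointly in distribution to three independent variables. The second one is standard
Gaussian, and the third one has the law $\rho_{N-m,a+m,b}$.
\item[\rm{(4)}] The functions $x\mapsto\PP_x(\varepsilon=\sigma)$, $\sigma\in\{\pm1\}^m$, are strictly positive.
They form a basis of the space of bounded Borel functions which are invariant under the transition semigroup.
\end{enumerate}
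\end{theorem}

By part (4), the signs carry all shift-invariant information about a path. Our main tool for their
distribution is an exact duality at finite times. We write $\one:=(1,\dots,1)$.

\begin{theorem}\label{thm-duality}
Let $\beta\ge1$, $a,b,c,y\in\R$ and $a^*:=1-N-a-2/\beta$. Let $X$ be the process $\HP(N,a,b)$ with start in $c\one$,
and $X^*$ the process $\HP(N,a^*,-b)$ with start in $y\one$. Then, for all $t>0$ and $j=1,\dots,N$,
$$\PP(X_{j,t}>y)=\PP(X^*_{N+1-j,t}<c).$$
\end{theorem}

The rates \eqref{speeds} of $X^*$ are $v_r^*=-v_{N+1-r}$. Hence $X^*$ has an invariant probability measure
precisely when all particles of $X$ escape. To state the consequence for $t\to\infty$, consider the scale density
$$w(y):=(1+y^2)^{\beta a/2}e^{-\beta b\arctan y}$$
of a single particle, and the $\beta$-ensembles
$$d\pi_n(y):=\mathrm{const}\cdot\prod_{j=1}^nw(y_j)\prod_{j<l}|y_j-y_l|^\beta\,dy\qquad\text{on } C_n^A .$$
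These are the Hua-Pickrell measures $\rho_{n,1-n-a-2/\beta,-b}$, and $\pi_n$ exists if and only if $v_n>0$.

General initial conditions require two operations. First, $x^{(n)}\in C_n^A$ denotes the $n$-th level of the
$\beta$-corners process with top level $x\in C_N^A$; see Section \ref{sec-gen}. Second, let $J$ be the multivariate Bessel
function of type $A_{n-1}$ with multiplicity $\beta/2$. For $x\in C_n^A$ and a law $\nu$ on $C_n^A$ we write $x\boxminus\nu$ for the
probability measure on $C_n^A$ with
\begin{equation}\label{boxminus}
\int J(u,iz)\,d(x\boxminus\nu)(u)=J(x,iz)\int J(-y,iz)\,d\nu(y)\qquad(z\in\R^n),
\end{equation}
provided that it exists. We show in Section \ref{sec-boug} that it exists for $\nu=\pi_n$. For $\beta=1,2,4$, these operations give
the spectrum of a corner of a randomly rotated matrix and the spectrum of a difference of two such matrices.

\begin{theorem}\label{thm-bougerol}
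Let $1\le n\le m$ and $K_n:=\#\{r\le n:\varepsilon_r=1\}$. For each $x\in C_N^A$, the law of $K_n$ under $\PP_x$
is that of the number of positive coordinates in a sample of $x^{(n)}\boxminus\pi_n$. In particular, for $c\in\R$,
\begin{equation}\label{boug}
\PP_{c\one}(K_n=p)=\pi_n\big(\#\{j:y_j<c\}=p\big)\qquad(p=0,\dots,n).
\end{equation}
\end{theorem}

For $n=m$ this is the law of the total number of particles which tend to $+\infty$. For one choice of the parameters
it is a familiar distribution:

\begin{corollary}\label{cor-cbe}
Let $N\ge n$, $a=1-n-2/\beta$, $b=0$ and $0<\theta<2\pi$, and let all particles start in $-\cot(\theta/2)$.
Then exactly $n$ particles escape, and the number $K_n$ of those tending to $+\infty$ is distributed like the number of points of the
circular $\beta$-ensemble of size $n$ in an arc of length $\theta$. For $n\to\infty$ and fixed $\theta$,
$$\frac{K_n-n\theta/(2\pi)}{\sqrt{2\log n/(\pi^2\beta)}}\longrightarrow N(0,1)$$
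in distribution. For $\theta=\lambda/n$, the variables $K_n$ tend in distribution to the number of points of
$\mathrm{Sine}_\beta$ in $[0,\lambda]$.
\end{corollary}

Let us compare these results with earlier work. For $N=1$, Theorem \ref{thm-duality} is the duality of Siegmund
\cite{Si}. It expresses the time reversal in the proof of Bougerol's identity \cite{Bo} by Alili, Dufresne and Yor \cite{ADY}.
For $\beta=2$, Assiotis \cite{As1} wrote the matrix process as a congruence transform of its initial value plus a stochastic
integral, and he identified the limit of this integral as a Hua-Pickrell matrix; compare the matrix Dufresne identity in \cite{RiV}.
For $\beta=2$, Theorem \ref{thm-duality} and the case $n=N$ of Theorem \ref{thm-bougerol} can be deduced from this
representation and Sylvester's law of inertia. This is our reason for calling Theorem \ref{thm-bougerol} a Bougerol identity.
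Siegmund duals of the one-particle motion also appear, for $\beta=2$, in \cite{AOW}. For general $\beta$ there are no matrices,
and we replace the law of inertia by an identity for Dunkl operators (Proposition \ref{prop-G}).

In the related inverse Wishart model with $\beta=2$, a splitting as in Theorem \ref{thm-phases} is suggested by the description
through fermions in a Morse potential in \cite{GBL}, as this potential has finitely many bound states. A finite Poisson boundary
of a different origin was found by Schapira \cite{Sch} for Heckman-Opdam processes with jumps.

The paper is organized as follows. Section \ref{sec-frozen} treats the frozen case, where the results can be seen by linear
algebra. Section \ref{sec-gen} contains interlacing relations and estimates derived from them. Theorems \ref{thm-phases},
\ref{thm-duality} and \ref{thm-bougerol} are proved in Sections \ref{sec-escape}, \ref{sec-dual} and \ref{sec-boug}.
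The proof of a regularity lemma is postponed to the appendix. Constants $C,C_0,C_1,\dots$ may depend on $N,a,b,\beta$.

\section{The frozen case and Sturm sequences}\label{sec-frozen}

After the time change $t\mapsto2t/\beta$, the limit $\beta\to\infty$ of \eqref{sde} is
\begin{equation}\label{ode}
\frac{d}{dt}x_{j,t}=2\Big[b-ax_{j,t}+\sum_{l\colon l\neq j}\frac{1+x_{j,t}x_{l,t}}{x_{j,t}-x_{l,t}}\Big]\qquad(j=1,\dots,N).
\end{equation}
In this section only, we put $v_r:=-2(a+r-1)$, define $m$ as before, and assume $v_r\neq0$ for $r\le N$.
The section is not used in the later proofs.

By the proof of Lemma 2.5 in \cite{AV}, the elementary symmetric polynomials $y_r:=e_r(x_t)$ satisfy
\begin{equation}\label{elem}
\dot y_r=(v_1+\dots+v_r)y_r+2b(N-r+1)y_{r-1}-(N-r+2)(N-r+1)y_{r-2}.
\end{equation}
Define linear functionals on the polynomials of degree at most $N$ by $\lambda_t(u^r):=y_r/\binom Nr$. Then \eqref{elem} reads
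$\frac d{dt}\lambda_t(f)=\lambda_t(Df)$ with $Df:=-(1+u^2)f''+2(b-au)f'$.
The sums $v_1+\dots+v_r$ increase strictly for $r\le m$. For these $r$, the operator $D$ therefore has a unique monic eigenpolynomial
$p_r$ of degree $r$. In the notation of \cite{AV}, it is a multiple of the pseudo-Jacobi polynomial $P_r(\cdot\,;a-1,-b)$.
Let $\kappa_r:=\lambda_0(p_r)$.

\begin{proposition}\label{prop-frozen}
If $\kappa_1\cdots\kappa_m\ne0$, then
$$\lim_{t\to\infty}e^{-v_rt}x_t^{[r]}=\frac{N-r+1}{r}\cdot\frac{\kappa_r}{\kappa_{r-1}}\qquad(r=1,\dots,m),$$
and the other particles converge to the zeros of $P_{N-m}(\cdot\,;-N-a,b)$.
\end{proposition}

\begin{proof}
Expanding $u^r$ in $p_0,\dots,p_r$, we get $e^{-(v_1+\dots+v_r)t}y_r\to\binom Nr\kappa_r$ for $r\le m$. For $r>m$ we have
$v_1+\dots+v_r<v_1+\dots+v_m$. By \eqref{elem} and induction, the quotients $y_{m+j}/y_m$ thus converge. Their limits solve the
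stationary version of \eqref{elem} for the parameters $N-m$ and $a+m$. If $m<N$, then $a+m>0$, and by Lemma 2.5 of \cite{AV} these limits are the
elementary symmetric polynomials of the zeros in the statement. Moreover, $y_r/y_m\to0$ for $r<m$. Hurwitz's theorem for
$y_m^{-1}\prod_j(z-x_{j,t})$ now gives the second claim.

For the first one, put $z=\zeta e^{v_rt}$ in $\sum_s(-1)^sy_sz^{N-s}$. The terms $s=r-1$ and $s=r$ grow faster than all others.
After normalization, the polynomial thus tends to $\zeta^{N-r}\big(\binom N{r-1}\kappa_{r-1}\zeta-\binom Nr\kappa_r\big)$,
and Hurwitz's theorem applies again.
\end{proof}

For a start in $c\one$ we have $\kappa_r=p_r(c)$. The $r$-th fastest particle hence tends to $+\infty$ if and only if $p_{r-1}(c)p_r(c)>0$.
The polynomials $p_0,\dots,p_m$ are orthogonal by Lemma 2.2 of \cite{AV}, and so they form a Sturm sequence. The number of positive
particles among the $n$ fastest ones is therefore the number of zeros of $p_n$ below $c$. This is the frozen version of \eqref{boug}.

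\section{Generators and interlacing}\label{sec-gen}

From now on, $1\le\beta<\infty$ and $k:=\beta/2$. We identify functions and measures on $C_N^A$ with symmetric ones on $\R^N$, and
write $\br x:=1+\max_j|x_j|$, with $\br x:=1$ for the empty configuration. The generator of \eqref{sde} is
$$L=L_N=\sum_j(1+x_j^2)\partial_j^2+\beta\sum_j\Big[b-(a+N-1)x_j+\sum_{l\colon l\ne j}\frac{1+x_j^2}{x_j-x_l}\Big]\partial_j,$$
and $P_t=P^N_t$ denotes the transition semigroup. In the interior of $C_N^A$, which is connected, $L$ is elliptic with smooth
coefficients. As the process is in the interior at all positive times, $P_t(x,\cdot)$ is equivalent to the Lebesgue measure for
all $t>0$ and $x\in C_N^A$. Moreover, $P_t(\cdot,B)$ is continuous in the interior for each Borel set $B$.

The operator $L$ preserves smooth symmetric functions, and $L(1+|x|^2)^q\le C_q(1+|x|^2)^q$ for $q\in\mathbb N$. Let $u(t,x)$ be continuous,
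smooth for $t>0$, symmetric in $x$, and of polynomial growth in $x$ locally uniformly in $t$. It\^o's formula and the resulting moment bounds then give
\begin{equation}\label{dynkin}
\partial_tu=Lu\quad\Longrightarrow\quad u(t,x)=\E_x\,u(0,X_t).
\end{equation}
Let $\Sc$ be the Schwartz space on $\R^N$ and $\Ss$ its symmetric part. The next lemma is proved in the appendix.

\begin{lemma}\label{lem-schwartz}
For all $a,b,c\in\R$ and $f\in\Ss$ there is a smooth curve $(f_t)_{t\ge0}$ in $\Ss$ with $f_0=f$ and $\partial_tf_t=(L+c)f_t$.
\end{lemma}

For $c=0$, \eqref{dynkin} shows that $P_tf=f_t\in\Ss$. In particular, $P_t(x,\cdot)$ is weakly continuous in $(t,x)\in[0,\infty[\times C_N^A$.

Now let $\xi=(\xi_1,\dots,\xi_N)$ be Dirichlet distributed with parameters $(k,\dots,k)$. For $N\geq2$ and $x\in C_N^A$, let
$\Lambda(x,\cdot)$ be the law of the ordered zeros $x'\in C_{N-1}^A$ of $\sum_j\xi_j\prod_{l\ne j}(z-x_l)$. This is the
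Dixon-Anderson kernel \cite[Ch.~4]{F}, and $x^{(n)}$ is obtained from $x$ by $N-n$ steps of it. By definition,
\begin{equation}\label{corner}
e_r(x')=\sum_{|I|=r}\Big(1-\sum_{j\in I}\xi_j\Big)\prod_{j\in I}x_j .
\end{equation}
For functions $\varphi$ on $\R$ we also put $\Lambda_1\varphi(x):=\E\,\varphi(\xi\cdot x)$. The following intertwining is known for
$\beta=2$ from \cite{As2}. We prove it by the Jack polynomial method of \cite{RS, As3}.

\begin{lemma}\label{lem-intertwining}
With the same parameters $a,b$ in all dimensions, $P^N_t\Lambda=\Lambda P_t^{N-1}$, and $L_N\Lambda_1\varphi=\Lambda_1L_1\varphi$ for smooth $\varphi$.
\end{lemma}

\begin{proof}
Let $\mathsf P_\lambda$ be the Jack polynomials with parameter $\alpha=1/k$. They are eigenfunctions of
$$\mathcal M:=\sum_jx_j^2\partial_j^2+\beta\sum_{j\ne l}\frac{x_jx_l}{x_j-x_l}\partial_j$$
with eigenvalues $\sum_j\lambda_j(\lambda_j-1-\beta(j-1))$, which do not depend on the number of variables \cite[Ch.~VI]{M}.
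By \cite{OO}, $\Lambda$ maps $\mathsf P_\lambda$ in $N-1$ variables to a multiple of $\mathsf P_\lambda$ in $N$ variables. By the formula for the
moments of $\xi$, the kernel $\Lambda_1$ maps $u^n$ to a multiple of $\mathsf P_{(n)}$. Both kernels thus intertwine the operators $\mathcal M$ on symmetric
polynomials. They also commute with affine maps of the line. Now $L$ is the mean of the two translates of $\mathcal M$ by $\pm\one$, plus
$\beta\sum_j(b-ax_j)\partial_j$. Hence both kernels intertwine the operators $L$ on symmetric polynomials.

By \cite{Sw}, a smooth symmetric function, possibly with smooth parameters, is a smooth function of the elementary symmetric polynomials and the
parameters. In view of \eqref{corner}, the relations hence extend to smooth functions by polynomial approximation in $C^2_{\rm loc}$.
For the same reason, $u(t,x):=\Lambda P_t^{N-1}f(x)$ is smooth for $t>0$ if $f$ is a symmetric Schwartz function. It is bounded and solves
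$\partial_tu=L_Nu$, and \eqref{dynkin} completes the proof.
\end{proof}

We use $\Lambda_1$ to lift Lyapunov functions from one dimension. For this we need that
\begin{equation}\label{anti}
\PP\big(|\xi\cdot x|\le\eta\max_j|x_j|\big)\le C\eta^{1/3}\qquad(x\ne0,\ \eta>0).
\end{equation}
To see this, let $\max_j|x_j|=1$. If $x_N-x_1\le1/2$, then $|\xi\cdot x|\ge1/2$. Otherwise, $\xi$ has to lie in a slab of volume $O(\eta)$ of the simplex.
As $k\ge1/2$, the density of $\xi$ belongs to $L^{3/2}$, and H\"older's inequality gives \eqref{anti}. We also note that, in the coordinate $s=\arsinh u$,
\begin{equation}\label{Lone}
L_1=\partial_s^2+\big(v_1\tanh s+\beta b/\cosh s\big)\partial_s .
\end{equation}

\begin{lemma}\label{lem-growth}
For $c>\max(v_1,0)$ there are $C,\theta>0$ such that, for all $x\in C_N^A$ and $\lambda>0$,
$$\PP_x\Big(\sup_{t\ge0}e^{-ct}\br{X_t}>\lambda\br x\Big)\le C\lambda^{-\theta}.$$
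\end{lemma}

\begin{proof}
Choose $\theta>0$ with $\theta+v_1<c$, and let $\varphi_0(u):=(1+u^2)^{\theta/2}$. By \eqref{Lone}, $L_1\varphi_0/\varphi_0\to\theta(\theta+v_1)$ for $|u|\to\infty$.
For a large constant $C_0$, the function $\varphi:=C_0+\varphi_0$ thus satisfies $L_1\varphi\le\theta c\varphi$ on $\R$. Then $\Phi:=\Lambda_1\varphi$ satisfies
$L\Phi\le\theta c\Phi$, and $\Phi(x)$ is comparable with $\br x^\theta$ by \eqref{anti}. The claim is the maximal inequality for the positive
supermartingale $e^{-\theta ct}\Phi(X_t)$.
\end{proof}

\begin{lemma}\label{lem-recurrent}
If $v_1\le0$, then the process is Harris recurrent, and $\|P_t(x,\cdot)-P_t(y,\cdot)\|\to0$ for all $x,y\in C_N^A$.
If $v_1<0$, then $\|P_t(x,\cdot)-\rho_{N,a,b}\|\to0$.
\end{lemma}

\begin{proof}
Let $\varphi(u):=(1+\arsinh^2u)^{1/4}$ and $\Phi:=\Lambda_1\varphi$. By \eqref{Lone},
$$L_1\varphi(u)\le-C^{-1}\log^{-3/2}(2+|u|)+C\,\mathbf 1_{\{|u|\le C\}}.$$
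With \eqref{anti} we obtain $L\Phi(x)\le-C^{-1}\log^{-3/2}(1+\br x)+C_1\br x^{-1/3}$ and $\Phi(x)\to\infty$ for $\br x\to\infty$.
Thus $L\Phi\le0$ outside a compact set $\mathcal K$ with nonempty interior.

Let $B\subset C_N^A$ have positive Lebesgue measure. Then $P_1(\cdot,B)$ is bounded away from $0$ on some open ball $U$, and $P_s(x,U)$ is positive and lower
semicontinuous in $(s,x)$. Hence $P_s(x,B)$ is bounded away from $0$ for $s\in[2,3]$ and $x$ in any compact set. In particular, the process cannot stay in
$\{\Phi\le R\}\setminus\mathcal K$ forever. It reaches $\{\Phi\ge R\}$ before $\mathcal K$ with probability at most $\Phi(x)/R$. It thus visits $\mathcal K$ at
arbitrarily large times, and so $(X_n)_{n\in\mathbb N}$ visits $B$ infinitely often. This chain is therefore Harris recurrent and aperiodic.
Orey's theorem \cite[Ch.~18]{MT} gives the first convergence, and integration with respect to $\rho_{N,a,b}(dy)$ gives the second one.
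\end{proof}

\section{Escaping particles}\label{sec-escape}

In this section we prove Theorem \ref{thm-phases} by removing one particle at a time. Let $z(x)\in C_{N-1}^A$ be the configuration $x$
without $x^{[1]}$, and let
$$\delta(x):=\br{z(x)}/\br x .$$
We first show that the outermost particle can always get far ahead of the others.

\begin{lemma}\label{lem-separate}
For each $\eta>0$, the probabilities $\PP_x(\delta(X_1)\le\eta)$ are bounded away from $0$ on the interior of $C_N^A$.
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ only changes the sign of $b$. We may thus assume $x_N=\max_j|x_j|$. For $R>0$ let
$d\tilde\PP:=e^{RB_{N,1}-R^2/2}d\PP_x$. Then $\tilde B_t:=B_{N,t}-Rt$ is a Brownian motion on $[0,1]$ under $\tilde\PP$.
Let $Y_t:=\arsinh X_{N,t}$. As the terms $(1+x_N^2)/(x_N-x_l)$ in $L$ are positive, It\^o's formula gives
$$Y_t\ge Y_0+\sqrt2\,\tilde B_t+(\sqrt2R-C_0)t\qquad(0\le t\le1).$$
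Here $Y_0\ge0$. For all large $R$, uniformly in $x$, the event
$$\{X_{N,t}>-1\text{ for all }t\le1\}\cap\{Y_1\ge Y_0+R\}$$
hence has $\tilde\PP$-probability at least $3/4$. On this event, $X_{N,1}\ge\frac12\br x\sinh R$.

To control the other particles, put $V(x):=1+\sum_{j<N}(x_j+1)^2$ and $h(u):=(u+1)(1+u^2)$. The drift of $V(X_t)$ under $\tilde\PP$ is
$$\sum_{j<N}\Big[2(1+x_j^2)+2\beta(x_j+1)\big(b-(a+N-1)x_j\big)+\frac{2\beta h(x_j)}{x_j-x_N}\Big]
+2\beta\sum_{j<l<N}\frac{h(x_j)-h(x_l)}{x_j-x_l},$$
evaluated at $x=X_t$. If $x_N\ge-1$, then $(x_j+1)/(x_j-x_N)\le1$ for $j<N$. Until $X_N$ hits $-1$, the drift is therefore at most $C_1V$, where $C_1$ does not depend on $R$.
By Markov's inequality, the event that $X_N$ does not hit $-1$ and $V(X_1)>4e^{C_1}V(x)$ has $\tilde\PP$-probability at most $1/4$.

As $V(x)\le N\br x^2$, we conclude that $\delta(X_1)\le C_2/\sinh R$ with $\tilde\PP$-probability at least $1/2$. We fix $R$ so large that this bound is at most $\eta$.
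The Cauchy-Schwarz inequality then gives $\PP_x(\delta(X_1)\le\eta)\ge e^{-R^2}/4$.
\end{proof}

Assume now $v_1>0$. We define $\QQ_x^1$ like $\QQ_x$, but with $1$ instead of $m$. This is the law of the configuration which consists of the
particle $\sigma\sinh U_t$, where
$$\sigma:=\sgn x^{[1]},\qquad U_t:=\arsinh|x^{[1]}|+\sqrt2\,W_t+v_1t,$$
and of an independent process $Z$ of type $\HP(N-1,a+1,b)$ with $Z_0=z(x)$. The rates of $Z$ are $v_2,v_3,\dots$.

\begin{lemma}\label{lem-decouple}
Let $v_1>0$. Then $\|\PP_x-\QQ_x^1\|\to0$ for $\delta(x)\to0$, uniformly in the interior of $C_N^A$.
Moreover, $\delta(X_t)\to0$ almost surely under $\PP_x$ for every $x\in C_N^A$.
\end{lemma}

\begin{proof}
We work on the probability space of $(U,Z)$ and write $\QQ$ for its measure. Choose $c$ with $\max(v_2,0)<c<v_1$. Put $\kappa:=(v_1-c)/2$, $\eta:=\delta(x)$ and
$\delta_t:=\br{Z_t}e^{-U_t}$. As $e^{U_0}\ge\br x$,
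$$\delta_t\le\eta e^{-\kappa t}\cdot\frac{e^{-ct}\br{Z_t}}{\br{Z_0}}\cdot e^{-\sqrt2W_t-\kappa t}.$$
By Lemma \ref{lem-growth}, the suprema over $t$ of the last two factors are tight, uniformly in $x$. Hence $\delta_t\to0$ almost surely, and
$$\tau:=\inf\{t:\delta_t\ge\sqrt\eta\,e^{-\kappa t}\}$$
satisfies $\QQ(\tau<\infty)\to0$ uniformly for $\eta\to0$.

Let $\eta\le1/64$. For $t<\tau$, the particle $X:=\sigma\sinh U_t$ satisfies $|X|\ge e^{U_t}/4\ge2\br{Z_t}$. In this region we write \eqref{sde} in the coordinates $(U,Z)$.
The diffusion coefficients agree with those under $\QQ$. The drift of $U$ is
$$v_1\tanh U+\frac{\beta\sigma}{\cosh U}\Big(b+\sum_l\frac{1+XZ_l}{X-Z_l}\Big)=v_1+O(\delta_t).$$
The drift of $Z_j$ exceeds its drift under $\QQ$ by
$$\beta\Big(\frac{1+XZ_j}{Z_j-X}+Z_j\Big)=\beta\,\frac{1+Z_j^2}{Z_j-X}=O(\delta_t)\sqrt{1+Z_j^2}.$$
Let $\mathcal R$ be the Girsanov density which produces these changes of the drifts on $[0,\tau[$. As $\int_0^\tau\delta_t^2\,dt\le\eta/(2\kappa)$, we have
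$\E\mathcal R=1$ and $\E\mathcal R^2\le e^{C\eta}$. Under $\mathcal R\,d\QQ$, the configuration solves \eqref{sde} up to time $\tau$.
The coefficients are locally Lipschitz in the interior of the chamber, and so the stopped configuration has the same law as under $\PP_x$. For each set $A$ of paths we obtain
$$\PP_x(A)\ge\E(\mathcal R;\,A,\ \tau=\infty)\ge\QQ_x^1(A)-(e^{C\eta}-1)^{1/2}-\QQ(\tau<\infty).$$
This proves the first claim.

The event $A:=\{\delta(X_t)\to0\}$ has $\QQ_x^1$-probability $1$. By the first claim and Lemma \ref{lem-separate}, $\PP_y(A)$ is bounded away from $0$ in the interior.
On the other hand, $\PP_{X_n}(A)\to\mathbf 1_A$ almost surely by martingale convergence. Hence $\PP_x(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-phases}]
We call a bounded functional $F$ of the path invariant if it is unchanged by the time shift by $1$. For such $F$,
\begin{equation}\label{levy}
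\E_{X_n}F\longrightarrow F\qquad\PP_x\text{-almost surely}.
\end{equation}

(1) We use induction on $m$. For $m=0$ we have $\PP_x=\QQ_x$. Let $m\ge1$, put $d(x):=\|\PP_x-\QQ_x\|$, and let $d'$ be the corresponding function for $\HP(N-1,a+1,b)$.
The latter process has $m-1$ positive rates, and
\begin{equation}\label{triangle}
d(x)\le\|\PP_x-\QQ_x^1\|+d'(z(x)).
\end{equation}
By Lemma \ref{lem-decouple}, the first term tends to $0$ along $X_n$. Let $A:=\{d'(z(X_n))\to0\}$. Under $\QQ_y^1$ we have $z(X_n)=Z_n$ for large $n$, and so
$\QQ_y^1(A)=1$ by the induction hypothesis. Thus $\PP_{X_n}(A)\to1$, and $\PP_x(A)=1$ by \eqref{levy}.

(2) The statement describes an invariant event. It has probability $1$ under each $\QQ_y$, by \eqref{free} and by Lemma \ref{lem-growth} for $\HP(N-m,a+m,b)$,
whose first rate is $v_{m+1}\le0$ if $m<N$. Now apply (1) and \eqref{levy}.

(3) Under $\QQ_y$, the vector $\varepsilon$ equals $\sigma(y):=(\sgn y^{[r]})_{r\le m}$, and the convergence holds by \eqref{free} and Lemma \ref{lem-recurrent}.
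Under $\PP_x$ we apply the Markov property at time $n$ and replace $\PP_{X_n}$ by $\QQ_{X_n}$. This changes the joint law by at most $\E_xd(X_n)$, uniformly in $t\geq n$.
The claim follows for $t\to\infty$ and then $n\to\infty$.

(4) Let $h$ be bounded with $P_th=h$ for all $t$. Then $F:=\limsup_nh(X_n)$ is invariant and $h(x)=\E_xF$. Fix the signs $\sigma$ in \eqref{free}.
The expectation of $F$ in the decoupled model is a bounded function of the starting points of the $m$ Brownian motions with drift and of the inner process,
and it is invariant under the time-one kernel of this product process. The distributions of the product process from any two starting points merge in total variation.
This is clear for the Brownian motions and follows from Lemma \ref{lem-recurrent} for the inner process. The function is therefore a constant $q_\sigma$.
Hence $\int F\,d\QQ_y=q_{\sigma(y)}$. By (1) and \eqref{levy} we get $F=q_\varepsilon$ almost surely, that is, $h(x)=\sum_\sigma q_\sigma\PP_x(\varepsilon=\sigma)$.

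Conversely, the functions $\PP_x(\varepsilon=\sigma)$ are invariant under $P_t$. By iteration of \eqref{triangle} and Lemma \ref{lem-decouple}, $d(y)$ is small if the first $m$ of the numbers
$\delta(y),\delta(z(y)),\dots$ are small. For each $\sigma$ and $\eta>0$ we thus have $\PP_y(\varepsilon=\sigma)>1-\eta$ on a nonempty open set.
This yields linear independence. It also yields strict positivity, as $P_1(x,\cdot)$ charges every open set.
\end{proof}

\section{Duality via Dunkl operators}\label{sec-dual}

We first collect the facts from Dunkl theory of type $A$ which we need; see \cite{dJ, R}. Let $s_{jl}$ be the transposition of two variables, and
$$\partial_{jl}:=\frac{1-s_{jl}}{x_j-x_l},\qquad T_j:=\partial_j+k\sum_{l\colon l\ne j}\partial_{jl},\qquad\omega(x):=\prod_{j<l}|x_j-x_l|^\beta .$$
The Dunkl operators $T_j$ commute and are skew-symmetric on $\Sc\subset L^2(\omega)$. The Dunkl kernel $E(x,z)=E(z,x)$ is entire and satisfies
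$T_j^xE=z_jE$ and $E(x+c\one,z)=e^{c\sum_jz_j}E(x,z)$. It is invariant under simultaneous permutations of $x$ and $z$, and $J$ is its mean over the permutations of $x$.
For complex arguments, $|E(x,z)|\le C\max_se^{\operatorname{Re}(sx\cdot z)}$, where $s$ runs through the permutations. By Cauchy's estimates, all derivatives of
$E(ix,z)$ thus grow at most polynomially on $\R^N\times\R^N$.

With a suitable constant $c_k$, the Dunkl transform $\F f(z):=c_k\int f(u)E(-iu,z)\omega(u)du$ is an automorphism of $\Sc$ and unitary on $L^2(\omega)$. It satisfies
\begin{equation}\label{fourier}
\F^2f(x)=f(-x),\qquad\F T_j=iz_j\F,\qquad\F x_j=iT_j\F .
\end{equation}
Finally, the heat kernel $\Gamma_\eta(x,u):=c_k^2\int e^{-\eta|z|^2}E(ix,z)E(-iu,z)\omega(z)dz$ is a probability density in $u$ with respect to $\omega$.
For $\eta\to0$, it concentrates on the set of permutations of $x$.

We now express $L$ through these operators. Put $\mu:=1+k(N-1)$, $\gamma:=\mu+\beta a$, and
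\begin{align*}
A_j&:=T_jx_j-\mu=x_j\partial_j+k\sum_{l\colon l\ne j}x_l\partial_{jl},\\
D_j&:=\tfrac12(x_jT_j+T_jx_j)=A_j+\tfrac\mu2+\tfrac k2\sum_{l\colon l\ne j}(1-s_{jl}).
\end{align*}
The operators $D_j$ are skew-symmetric.

\begin{lemma}\label{lem-L}
On smooth symmetric functions,
\begin{equation}\label{LA}
L=\sum_j\big(A_j^2-\gamma A_j+T_j^2+\beta bT_j\big),
\end{equation}
and $\sum_jq(D_j)=\sum_jq(A_j+\mu/2)$ for all polynomials $q$ of degree at most $2$.
\end{lemma}

\begin{proof}
For symmetric $f$ we have $T_jf=\partial_jf$ and $A_jf=x_j\partial_jf$. This gives
\begin{align*}
\sum_jT_j^2f&=\sum_j\partial_j^2f+\beta\sum_{j\ne l}\frac{\partial_jf}{x_j-x_l},\\
\sum_jA_j^2f&=\sum_j(x_j\partial_j)^2f+k\sum_{j\ne l}\frac{x_j(x_j+x_l)}{x_j-x_l}\partial_jf=\mathcal Mf+\mu\sum_jx_j\partial_jf,
\end{align*}
and \eqref{LA} follows. Moreover, $D_jf=(A_j+\mu/2)f$ and
$D_j^2f-(A_j+\mu/2)^2f=\frac k2\sum_{l\ne j}(x_j\partial_j-x_l\partial_l)f$. The sum of these differences over $j$ vanishes.
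\end{proof}

Passing from $(a,b)$ to $(a^*,-b)$ replaces $(\gamma,b)$ by $(-\gamma,-b)$. By Lemma \ref{lem-L}, the generator of $X^*$ is thus
$\sum_j\big((D_j-\mu/2)^2+\gamma(D_j-\mu/2)+T_j^2-\beta bT_j\big)$. Its adjoint on $\Ss\subset L^2(\omega)$ is therefore
\begin{equation}\label{adjoint}
L^\sharp:=\sum_j\big((A_j+\mu)^2-\gamma(A_j+\mu)+T_j^2+\beta bT_j\big).
\end{equation}
This differs from \eqref{LA} only by the shift $A_j\mapsto A_j+\mu$. We next construct an operator which produces this shift and commutes with the $T_j$.

Fix $p\in\{0,\dots,N\}$, and let $g$ be the indicator function of the set of $u\in\R^N$ with exactly $p$ positive coordinates. For $\varphi,f\in\Sc$ define
\begin{equation}\label{defG}
\ell(\varphi):=\int g\cdot\F\varphi\cdot\omega\,du,\qquad Gf(x):=\ell\big(E(ix,\cdot)\,\F f\big).
\end{equation}
Then $\ell$ is a symmetric tempered distribution, and $G$ is the Dunkl convolution with $g$. The function $Gf$ is smooth, and each of its derivatives is bounded
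by a Schwartz seminorm of $f$ times a polynomial. Moreover, $G$ commutes with permutations. The next identity takes over the role of Sylvester's law.

\begin{proposition}\label{prop-G}
On $\Sc$ we have $T_jG=GT_j$ and $A_jG=G(A_j+\mu)$. In particular, $LG=GL^\sharp$ on $\Ss$.
\end{proposition}

\begin{proof}
The first identity is clear from \eqref{fourier}. For the second one we claim that
\begin{equation}\label{key}
\ell(z_jT_j\varphi)=0\qquad(\varphi\in\Sc).
\end{equation}
By \eqref{fourier}, this means $\int g\,T_j(u_j\psi)\,\omega\,du=0$ for all $\psi\in\Sc$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $]-\infty,-1]$ and $\chi=1$ on $[1,\infty[$, and let
$$g_\eta(u):=\sum_{|I|=p}\ \prod_{l\in I}\chi(u_l/\eta)\prod_{l\notin I}\big(1-\chi(u_l/\eta)\big).$$
As $g_\eta$ is symmetric, $\int g_\eta T_j(u_j\psi)\,\omega\,du=-\int u_j\partial_jg_\eta\cdot\psi\,\omega\,du$. Here $|u_j\partial_jg_\eta|\le C\mathbf 1_{\{|u_j|\le\eta\}}$,
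and \eqref{key} follows for $\eta\to0$.

Now let $\varphi\in\Sc$, and let $\psi$ be smooth with derivatives of polynomial growth. We have the product rule
$$T_j(\varphi\psi)=(T_j\varphi)\psi+\varphi\,\partial_j\psi+k\sum_{l\colon l\ne j}(s_{jl}\varphi)\,\partial_{jl}\psi .$$
We multiply it by $z_j$ and apply $\ell$. The left hand side then vanishes by \eqref{key}. As $\ell$ and $\partial_{jl}\psi$ are invariant under $s_{jl}$, we have
$\ell(z_j(s_{jl}\varphi)\partial_{jl}\psi)=\ell(z_l\varphi\,\partial_{jl}\psi)$. Therefore
\begin{equation}\label{parts}
\ell(\varphi\cdot A_j\psi)=-\ell\big((z_jT_j\varphi)\cdot\psi\big).
\end{equation}
We take $\varphi=\F f$ and $\psi=E(ix,\cdot)$. Since $x_jE(ix,z)=-iT_j^zE(ix,z)$, we have $T_j^xx_jE(ix,z)=T_j^zz_jE(ix,z)$.
The left hand side of \eqref{parts} is thus $A_jGf(x)$. By \eqref{fourier}, $-z_jT_j\F f=\F(T_jx_jf)$, and so the right hand side is $G((A_j+\mu)f)(x)$.
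The last statement follows from \eqref{LA} and \eqref{adjoint}.
\end{proof}

\begin{proposition}\label{prop-dual}
Let $f\in\Ss$ be a probability density with respect to $\omega$. Let $X^*$ be the process $\HP(N,a^*,-b)$ with initial law $f\omega$.
Then $X_t^*$ has a density $f_t\in\Ss$ with respect to $\omega$, and
\begin{equation}\label{gendual}
\E_x\,Gf(X_t)=Gf_t(x)\qquad(x\in C_N^A,\ t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Up to an additive constant, $L^\sharp$ has the form \eqref{LA} with $\gamma-2\mu$ instead of $\gamma$. By Lemma \ref{lem-schwartz} there is a smooth curve $(f_t)$ in $\Ss$ with
$f_0=f$ and $\partial_tf_t=L^\sharp f_t$. Let $P_t^*$ be the semigroup of $X^*$, and let $\varphi\in\Ss$. As $P_t^*\varphi$ is a smooth curve in $\Ss$ as well, the derivative of
$\int f_s\,P^*_{t-s}\varphi\,\omega\,dx$ in $s$ vanishes. Hence $f_t\omega$ is the law of $X_t^*$. By Proposition \ref{prop-G}, the function $u(t,x):=Gf_t(x)$ solves $\partial_tu=Lu$,
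and \eqref{dynkin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-duality}]
As $E(ic\one,z)E(-iu,z)=E(i(c\one-u),z)$, Fourier inversion gives
$$Gf(c\one)=\int g(c\one-u)f(u)\omega(u)\,du .$$
For $x=c\one$, the right hand side of \eqref{gendual} is thus the probability that exactly $p$ coordinates of $X_t^*$ are smaller than $c$.

We choose for $f$ the normalized Gaussian $f^\eta(u):=\mathrm{const}\cdot e^{-|u-y\one|^2/(4\eta)}$. Its Dunkl transform is $c_ke^{-iy\sum_jz_j-\eta|z|^2}$, and so
\begin{equation}\label{gauss}
Gf^\eta(x)=\int g(u)\,\Gamma_\eta(x-y\one,u)\,\omega(u)\,du\in[0,1].
\end{equation}
For $\eta\to0$, this tends to $g(x-y\one)$ if all $x_j\ne y$. At the same time $f^\eta\omega\to\delta_{y\one}$, and $P_t^*(x,\cdot)$ is weakly continuous in $x$.
All laws at time $t$ are absolutely continuous. We may hence pass to the limit in \eqref{gendual}. For the processes in the theorem we get
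$$\PP\big(\#\{j:X_{j,t}>y\}=p\big)=\PP\big(\#\{j:X_{j,t}^*<c\}=p\big).$$
Summation over $p\ge N+1-j$ gives the claim.
\end{proof}

\section{The Bougerol identity}\label{sec-boug}

It is an open problem for general $\beta$ whether \eqref{boxminus} defines a positive measure for every $\nu$; see \cite{GM}.
We only need this for special $\nu$. Call a law $\nu$ on $C_N^A$ \emph{extendable} if there are laws $\nu_n$ on $C_n^A$, $n\ge1$,
with $\nu_N=\nu$ and $\nu_{n+1}\Lambda=\nu_n$. We use the following results.
\begin{enumerate}
\item[\rm{(i)}] The Bessel transform $\nu\mapsto\int J(y,i\,\cdot)\,d\nu(y)$ is injective on finite signed measures on $C_N^A$, and L\'evy's continuity theorem holds for it \cite{RV}.
\item[\rm{(ii)}] If partitions $\lambda$ with at most $N$ parts satisfy $\lambda/R\to x$ for $R\to\infty$, then
$\mathsf P_\lambda(e^{iz/R})/\mathsf P_\lambda(\one)\to J(x,iz)$ for $z\in\R^N$ \cite{OO}.
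\item[\rm{(iii)}] By the theorem of Assiotis and Najnudel \cite{AN}, the Bessel transform of an extendable law is a mixture of functions $\prod_j\phi(z_j)$ with
$$\phi(z)=e^{ic_1z-c_2z^2}\prod_{q\ge1}e^{-iks_qz}(1-is_qz)^{-k},\qquad c_1,s_q\in\R,\quad c_2\ge0,\quad\sum_qs_q^2<\infty .$$
The Gaussian laws $f^\eta\omega$ are extendable.
\end{enumerate}

\begin{lemma}\label{lem-box}
If $\nu$ is extendable, then $x\boxminus\nu$ exists for all $x\in C_N^A$. If in addition $\nu=f\omega$ with $f\in\Ss$, then $Gf(x)=\int g\,d(x\boxminus\nu)$.
\end{lemma}

\begin{proof}
Call a continuous function $\psi$ admissible if, for each $x$, the product $J(x,i\,\cdot)\psi$ is the Bessel transform of a probability measure.
By (i), this class is closed under products, mixtures, continuous pointwise limits and $z\mapsto-z$. It contains the functions $e^{ic\sum_jz_j}$.
The Gaussian factor in (iii) is a limit of finite products of the other factors. It thus suffices to show that $\prod_j(1-isz_j)^{-k}$ is admissible for $s>0$.

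After a translation we may assume that $x$ has positive coordinates. The Pieri coefficients of the Jack polynomials are nonnegative \cite[Ch.~VI]{M}.
For $0<q<1$ and each partition $\lambda$ there is hence a random partition $\lambda'$ with
$$\frac{\mathsf P_\lambda(u)}{\mathsf P_\lambda(\one)}\prod_{j=1}^N\Big(\frac{1-q}{1-qu_j}\Big)^k=\E\,\frac{\mathsf P_{\lambda'}(u)}{\mathsf P_{\lambda'}(\one)}\qquad(|u_j|=1).$$
The quotients of Jack polynomials are bounded by $1$, and $|\lambda'|-|\lambda|$ has a negative binomial distribution. Let $u=e^{iz/R}$ and $q=1-1/(sR)$, and let $\lambda/R$ tend to the
decreasing rearrangement of $x$. Then $\lambda'/R$ is tight, and by (ii) each limit law has the required transform. This proves the first statement.

For the second one, let $F:=\F(E(ix,\cdot)\F f)\in\Sc$. By Fourier inversion, the symmetrization of $F\omega$ has the Bessel transform \eqref{boxminus}.
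By (i) it equals $x\boxminus\nu$, and the claim follows from \eqref{defG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bougerol}]
1st step: the case $n=N$. Here $v_1^*=-v_N<0$, and the invariant measure of $X^*$ is $\rho_{N,a^*,-b}=\pi_N$. Let $f:=f^1$ be the Gaussian with center $y=0$, and let $f_t$ be as in
Proposition \ref{prop-dual}. The laws $f_t\omega$ are extendable, by Lemma \ref{lem-intertwining} with the fixed parameters $a^*,-b$ in all dimensions.
They tend to $\pi_N$ by Lemma \ref{lem-recurrent}. By Lemma \ref{lem-box} and (i), the measure $x\boxminus\pi_N$ exists and is the weak limit of $x\boxminus(f_t\omega)$.

As $a<0$, the density of $\pi_N$ with respect to $\omega$ is bounded, and thus it lies in $L^2(\omega)$. Since $J(x,i\,\cdot)$ is bounded, the transform of $x\boxminus\pi_N$ lies in $L^2(\omega)$ as well.
By Plancherel's theorem, $x\boxminus\pi_N$ has a density. Therefore
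$$\lim_{t\to\infty}Gf_t(x)=\int g\,d(x\boxminus\pi_N).$$
On the other hand, we use \eqref{gauss} and the bound $\Gamma_1(x,u)\le C\max_se^{-|sx-u|^2/4}$ from \cite{R}. The function $g$ equals $g(x)$ on the balls of radius $\min_j|x_j|$
around the permutations of $x$. Hence
$$|Gf(x)-g(x)|\le C\br x^{C}\exp\big(-\min_j x_j^2/8\big).$$
By Theorem \ref{thm-phases}(2), all $|X_{j,t}|$ grow at positive and finite exponential rates. Thus $Gf(X_t)\to\mathbf 1_{\{K_N=p\}}$ almost surely and boundedly.
The claim now follows from \eqref{gendual}.

2nd step: reduction of $N$. Let $n<N$. Given $X_t$, let $X_t'$ have the law $\Lambda(X_t,\cdot)$. By Lemma \ref{lem-intertwining}, $X'_t$ has the same law as $Y_t$, where $Y$ is the
process $\HP(N-1,a,b)$ with initial law $\Lambda(x,\cdot)$. This process has $\min(m,N-1)\ge n$ escaping particles. We denote their signs by $\varepsilon_r'$.

Let $r\le n$. By Theorem \ref{thm-phases}(2), $X_t^{[r+1]}/X_t^{[r]}\to0$. Let $I$ be the set of labels of the $r$ particles of largest modulus. Then \eqref{corner} yields
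$$\frac{e_r(X_t')}{X_t^{[1]}\cdots X_t^{[r]}}=1-\sum_{j\in I}\xi_j+o(1).$$
The main term has the beta distribution with parameters $k(N-r)$ and $kr$ for all $t$. Hence $\sgn e_r(X_t')=\varepsilon_1\cdots\varepsilon_r$ with probability tending to $1$.
In the same way, $\sgn e_r(Y_t)=\varepsilon_1'\cdots\varepsilon_r'$ for large $t$. As $X_t'$ and $Y_t$ have the same law, so do $(\varepsilon_1,\dots,\varepsilon_n)$ and
$(\varepsilon'_1,\dots,\varepsilon'_n)$.

After $N-n$ such steps we arrive at $\HP(n,a,b)$ with start in $x^{(n)}$, and the first step applies. Finally, for $x=c\one$ we have $x^{(n)}=c\one$, and
$c\one\boxminus\pi_n$ is the image of $\pi_n$ under $y\mapsto c\one-y$. This gives \eqref{boug}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cbe}]
We have $v_n=1$ and $v_{n+1}=1-\beta\le0$, so that $m=n$. Moreover, $w(y)=(1+y^2)^{-\beta(n-1)/2-1}$. The increasing substitution $y_j=-\cot(\theta_j/2)$, $0<\theta_j<2\pi$,
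transforms $\pi_n$ into the law with density proportional to $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$. The first claim thus follows from \eqref{boug}.
The two limits are the known ones for the circular $\beta$-ensemble; see \cite{K} for the first one and \cite{KS, VV} for the second one.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item[\rm{(1)}] The right hand side of \eqref{boug} does not depend on $N$. By the second step above, the same is true for the joint law of $\varepsilon_1,\dots,\varepsilon_n$ under $\PP_{c\one}$.
\item[\rm{(2)}] Theorem \ref{thm-bougerol} gives the law of each $K_n$, and thus of each single sign $\varepsilon_n$. For $m\le2$ this determines all $2^m$ functions in Theorem \ref{thm-phases}(4).
For $m\ge3$ we have no formula for the joint law of all signs. Similarly, Theorem \ref{thm-duality} concerns one level $y$ at a time.
\item[\rm{(3)}] We do not treat $\beta<1$, where the particles collide.
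\end{enumerate}
\end{remarks}

\section{Appendix: Solutions in the Schwartz space}

In this section we prove Lemma \ref{lem-schwartz} by the standard commutator method. By Lemma \ref{lem-L}, the operator $L+c$ acts on symmetric functions as
$$\sum_j(D_j^2+T_j^2)+V_0+c',$$
where $V_0$ is a real linear combination of the $D_j$ and $T_j$, and $c'\in\R$.

Let $H:=|x|^2-\sum_jT_j^2$. The generalized Hermite functions form an orthonormal basis of $L^2(\omega)$ of eigenfunctions of $H$. The eigenvalues are
$2n+N+kN(N-1)$, $n\ge0$, and have finite multiplicities \cite{R}. For $s\in\R$ let $\mathcal H_s$ be the Hilbert space with norm $\|f\|_s:=\|H^{s/2}f\|_{L^2(\omega)}$.
We denote the scalar product of $L^2(\omega)$ by $(\cdot,\cdot)$. The operator $H$ commutes with permutations, and
\begin{equation}\label{ladder}
[H,x_j]=-2T_j,\qquad[H,T_j]=-2x_j,\qquad\|x_jf\|_0^2+\|T_jf\|_0^2\le(Hf,f).
\end{equation}
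Hence $x_j\mp T_j$ shift the eigenvalue of $H$ by $\pm2$, and $x_j$ and $T_j$ are bounded from $\mathcal H_{s+1}$ to $\mathcal H_s$ for all $s$.

We have $\bigcap_s\mathcal H_s=\Sc$, including the topologies. Indeed, let $f$ lie in the intersection, and let $q$ be a polynomial. By \eqref{fourier}, all polynomial multiples of
$\F(qf)$ lie in $L^2(\omega)$, and hence in $L^1(\omega)$. As $|\partial_x^\alpha E(ix,z)|\le C|z|^{|\alpha|}$ by \cite{dJ}, Fourier inversion bounds each derivative of $qf$
uniformly by some norm $\|f\|_s$. The converse inclusion is clear.

Let $\mathcal W_n$ be the span of the words of length at most $n$ in the operators $x_j$ and $T_j$. Let $\mathcal A_n$ be the span of the products of such words with permutations.
By the bounds above,
\begin{equation}\label{order}
|(Af,f)|\le C\|f\|_q^2\qquad(A\in\mathcal A_{2q},\ q\in\mathbb N).
\end{equation}
The commutators $[T_j,x_l]$ are linear combinations of permutations, and so $[\mathcal W_2,\mathcal W_n]\subset\mathcal A_n$. By \eqref{ladder}, commutators with $H$ produce no
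permutations, that is, $[H,\mathcal W_n]\subset\mathcal W_n$. For $V\in\mathcal W_2$ we conclude that
$$[V,H^q]=\sum_{r=0}^{q-1}H^r[V,H]H^{q-1-r}\in\mathcal W_{2q},\qquad[V,[V,H^q]]\in\mathcal A_{2q}.$$
If $V$ is in addition skew-symmetric, then, for $f\in\Sc$,
\begin{align*}
2\operatorname{Re}(Vf,H^qf)&=-([V,H^q]f,f),\\
2\operatorname{Re}(V^2f,H^qf)&=([V,[V,H^q]]f,f)-2\|Vf\|_q^2 .
\end{align*}
Together with \eqref{order}, this yields the energy estimate
\begin{equation}\label{energy}
\operatorname{Re}\big((L+c)f,H^qf\big)\le C_q\|f\|_q^2\qquad(f\in\Ss,\ q\in\mathbb N).
\end{equation}

Let $\Pi_n$ be the orthogonal projection onto the first $n$ eigenspaces of $H$. It has finite rank and commutes with $H$ and with permutations. By \eqref{energy}, the functions
$f_t^n:=\exp(t\Pi_n(L+c)\Pi_n)\Pi_nf$ satisfy $\|f_t^n\|_q\le e^{C_qt}\|f\|_q$ for all $n$ and $q$. Their time derivatives are bounded in $\mathcal H_{q-2}$,
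locally uniformly in $t$. The embeddings $\mathcal H_{q+1}\subset\mathcal H_q$ are compact. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence converges in every
$\mathcal H_q$, locally uniformly in $t$. The limit is a continuous curve in $\Ss$ with $f_t=f+\int_0^t(L+c)f_s\,ds$. It is therefore smooth in $t$, which completes the proof.

\begin{thebibliography}{AOW}

\bibitem[ADY]{ADY} L. Alili, D. Dufresne, M. Yor, Sur l'identit\'e de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift.
In: Exponential Functionals and Principal Values Related to Brownian Motion, Bibl. Rev. Mat. Iberoamericana, Madrid, 1997.

\bibitem[As1]{As1} T. Assiotis, A matrix Bougerol identity and the Hua-Pickrell measures. Electron. Commun. Probab. 23 (2018); arXiv:1707.09915.

\bibitem[As2]{As2} T. Assiotis, Hua-Pickrell diffusions and Feller processes on the boundary of the graph of spectra.
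Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1251--1283.

\bibitem[As3]{As3} T. Assiotis, Intertwinings for general $\beta$-Laguerre and $\beta$-Jacobi processes. J. Theoret. Probab. 32 (2019); arXiv:1609.03764.

\bibitem[AM]{AM} T. Assiotis, Z. S. Mirsajjadi, $\mathsf{GL}_N(\mathbb C)$ Brownian motion and stochastic PDE on entire functions. arXiv:2605.06429.

\bibitem[AN]{AN} T. Assiotis, J. Najnudel, The boundary of the orbital beta process. Mosc. Math. J. 21 (2021).

\bibitem[AOW]{AOW} T. Assiotis, N. O'Connell, J. Warren, Interlacing diffusions. S\'eminaire de Probabilit\'es L, Lecture Notes in Math. 2252 (2019), 301--380.

\bibitem[AV]{AV} M. Auer, M. Voit, Hua-Pickrell diffusions and differential equations related with pseudo-Jacobi polynomials. arXiv:2602.14719.

\bibitem[Bo]{Bo} Ph. Bougerol, Exemples de th\'eor\`emes locaux sur les groupes r\'esolubles. Ann. Inst. Henri Poincar\'e Sect. B 19 (1983).

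\bibitem[dJ]{dJ} M. F. E. de Jeu, The Dunkl transform. Invent. Math. 113 (1993), 147--162.

\bibitem[F]{F} P. J. Forrester, Log-Gases and Random Matrices. Princeton University Press, 2010.

\bibitem[GBL]{GBL} T. Gauti\'e, J.-P. Bouchaud, P. Le Doussal, Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential.
J. Phys. A 54 (2021); arXiv:2101.08082.

\bibitem[GM]{GM} V. Gorin, A. W. Marcus, Crystallization of random matrix orbits. Int. Math. Res. Not. (2020).

\bibitem[K]{K} R. Killip, Gaussian fluctuations for $\beta$ ensembles. Int. Math. Res. Not. (2008).

\bibitem[KS]{KS} R. Killip, M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. Duke Math. J. 146 (2009).

\bibitem[M]{M} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed. Oxford University Press, 1995.

\bibitem[MT]{MT} S. Meyn, R. L. Tweedie, Markov Chains and Stochastic Stability, 2nd ed. Cambridge University Press, 2009.

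\bibitem[OO]{OO} A. Okounkov, G. Olshanski, Shifted Jack polynomials, binomial formula, and applications. Math. Res. Lett. 4 (1997), 69--78.

\bibitem[RS]{RS} K. Ramanan, M. Shkolnikov, Intertwinings of $\beta$-Dyson Brownian motions of different dimensions.
Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018); arXiv:1608.01597.

\bibitem[RiV]{RiV} B. Rider, B. Valk\'o, Matrix Dufresne identities. Int. Math. Res. Not. (2016).

\bibitem[R]{R} M. R\"osler, Dunkl operators: theory and applications. In: Orthogonal Polynomials and Special Functions, Lecture Notes in Math. 1817 (2003), 93--135.

\bibitem[RV]{RV} M. R\"osler, M. Voit, Markov processes related with Dunkl operators. Adv. in Appl. Math. 21 (1998), 575--643.

\bibitem[Sch]{Sch} B. Schapira, Bounded harmonic functions for the Heckman-Opdam Laplacian. Int. Math. Res. Not. (2009); arXiv:0809.4232.

\bibitem[Sw]{Sw} G. W. Schwarz, Smooth functions invariant under the action of a compact Lie group. Topology 14 (1975), 63--68.

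\bibitem[Si]{Si} D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. Ann. Probab. 4 (1976), 914--924.

\bibitem[VV]{VV} B. Valk\'o, B. Vir\'ag, The $\mathrm{Sine}_\beta$ operator. Invent. Math. 209 (2017), 275--327.

\end{thebibliography}

\end{document}
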